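# Noncommutative hyperkähler varieties that are finite over their centres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which noncommutative deformations of a hyperkähler variety of large characteristic $p$ are finite over their centres. In the versal family over the Witt vectors, they form a Zariski dense sequence of divisors which behave like the $p$-power roots of unity. On the $e$-th divisor, the centre is a lift of the $e$-th Frobenius twist, and the generic fibre is an Azumaya algebra. Away from these divisors the centre consists of constants. The result applies to K3 surfaces and to every deformation type in higher dimension, with no assumption on the height.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p$ with ring of Witt vectors $W$, and let $X_0$ be the reduction of a projective hyperkähler variety of dimension $2n$ over $W$. We assume that $X_0$ is **good** in the sense of Definition 2.1; in a fixed general family this excludes finitely many primes. The sheaf $\mathcal O_{X_0}$ can be deformed as a sheaf of associative algebras. There is a versal such deformation $\mathcal A$ over
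$$R=W[[t_1,\dots,t_s,\hbar]],\qquad s=h^1(X_0,T),$$
which is commutative exactly where $\hbar=0$. Its other points are noncommutative hyperkähler varieties.

A basic problem about a noncommutative variety is to decide whether it is finite over its centre. For elliptic quantum planes, Artin, Tate and Van den Bergh [ATV] showed that this happens exactly when the defining automorphism of a cubic curve has finite order. Their method needs a homogeneous coordinate ring, which a noncommutative K3 surface does not come with. Kontsevich's construction of non-formal quantizations [Kon] likewise assumes $H^2(\mathcal O)=0$. In characteristic $p$, Bezrukavnikov and Kaledin [BK08] constructed quantizations that are finite over the Frobenius twist, and these are studied further in [BV, BKMV]. That theory works in equal characteristic and requires the symplectic form to be locally exact, which fails for an ordinary K3 surface. We solve the problem for all deformations of $X_0$, in mixed and in equal characteristic.

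Write $X_0^{(e)}=(X_0,\mathcal O^{p^e})$ for the $e$-th Frobenius twist.

**Theorem A.** *There are elements $f_1,f_2,\ldots\in p+\hbar R$ with the following property. Let $V$ be a complete discrete valuation ring with residue field $k$ and uniformizer $\pi$. Let $R\to V$ be a local $W$-homomorphism that does not kill $\hbar$, and let $\mathcal A_V$ be the induced deformation.*

1. *If no $f_e$ vanishes in $V$, then for every nonempty affine open $U$, the ring $\mathcal A_V(U)$ has centre $V$ and satisfies no polynomial identity.*
2. *Otherwise, let $e$ be the least index with $f_e=0$ in $V$. The centre of $\mathcal A_V$ is the structure sheaf of a smooth formal $V$-scheme lifting $X_0^{(e)}$. Over its centre, $\mathcal A_V$ is locally free of rank $p^{2ne}$, and it becomes Azumaya after inverting $\pi$.*

In case (2), we call $e$ the **level** of the point. The theorem covers:

1. K3 surfaces, for which $s=20$, including supersingular ones;
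2. varieties of Hilbert scheme, generalized Kummer and O'Grady type;
3. any other deformation type, since the proof uses no classification.

Theorem A does not by itself show that case (2) occurs. That follows from a computation of $f_e$ modulo $p$. Let $H\in k[[t]]$ be the Hasse invariant of the universal commutative deformation of $X_0$, defined in Section 4.1. Put $\varphi(p^e)=p^{e-1}(p-1)$.

**Theorem B.** *We have $H\neq0$ and*
$$f_e\equiv \hbar^{\varphi(p^e)}H^{p^{e-1}}\pmod{p,\ \hbar^{\varphi(p^e)+1}}.$$
*The divisors $\{f_e=0\}$ are distinct, regular and flat over $W$. Every level occurs in characteristic $0$, and the noncommutative deformations that are finite over their centres are Zariski dense in $\operatorname{Spec}R$.*

We call $X_0$ **ordinary** if $H$ is a unit, that is, if the Cartier operator does not kill its symplectic form. In this case we can also say which varieties arise as centres.

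**Theorem C.** *Suppose that $X_0$ is ordinary.*

1. *At a point of level $e$, the ring $V$ has characteristic $0$, and $\hbar$ has the valuation of $\zeta_{p^e}-1$.*
2. *Taking the centre defines a finite flat morphism of degree $\varphi(p^e)p^{es}$ from $\{f_e=0\}$ to the deformation space of $X_0^{(e)}$.*
3. *Let $Y$ be a smooth projective lift of $X_0^{(e)}$ over a finite extension of $W$. After a further finite extension, $Y$ carries a locally free algebra that reduces to the Frobenius pushforward of $\mathcal O_{X_0}$. On the generic fibre this algebra is Azumaya, of degree and index $p^{ne}$.*

### 1.1. Motivation from quantum tori

Consider the algebra over $W[[\hbar]]$ generated by units $x,y$ with $xy=qyx$, where $q=1+\hbar$. The bracket $\{a,b\}=(ab-ba)/\hbar$ satisfies
$$\{x^{p^e},y\}=\frac{q^{p^e}-1}{q-1}\,y\,x^{p^e}.$$
The scalar here is the product of the cyclotomic polynomials $\Phi_p(q),\dots,\Phi_{p^e}(q)$. Each $\Phi_{p^e}(q)$ is congruent to $p$ modulo $\hbar$, and to $\hbar^{\varphi(p^e)}$ modulo $p$. The elements $f_e$ play the part of these polynomials.

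A hyperkähler variety has no monomials to compute with. We show that suitable lifts of $p^e$-th powers can replace them. In a basis made of such lifts, the map $a\mapsto\{a,-\}$ is diagonal, much like the first differential of the $q$-de Rham complex [Sch].

### 1.2. Summary of approach

We start from the principle of [BK08] that $p$-th powers should lift to central elements of a quantization. We try to lift $p^e$-th powers, one infinitesimal step at a time. After applying the Cartier operator $e$ times, the obstruction at each step becomes an endomorphism of the cotangent bundle. That bundle is stable, so the obstruction is a scalar and imposes one equation on the parameters. These equations converge to $f_e$. The same filtration by $p^e$-th powers governs the centre of rings of differential operators modulo $p^e$, computed by Stewart and Vologodsky [SV].

Section 2 constructs $\mathcal A$ and proves the required statement about the cotangent bundle. Section 3 constructs the $f_e$, Section 4 proves Theorem B, and Section 5 proves Theorems A and C.

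We do not treat the primes excluded by Definition 2.1. Nor do we construct a parameter $q$ for which the $f_e$ are literally cyclotomic polynomials; this is left as Conjecture 5.3.

## 2. Noncommutative deformations

### 2.1. Background

Let $X$ be smooth and projective of relative dimension $2n$ over $W$, with special fibre $X_0$ and an ample line bundle $L$. Assume that its geometric generic fibre is hyperkähler: it is simply connected, and its global $2$-forms are spanned by a symplectic form. Put $K=W[1/p]$.

**Definition 2.1.** We call $X$, or $X_0$, **good** if:

- **(G1)** $p>2n$, all the modules $H^j(X,\Omega^i_{X/W})$ are free, and a generator $\omega$ of $H^0(X,\Omega^2)$ is nondegenerate on $X_0$;
- **(G2)** the pairing $H^1(X_0,T)\otimes H^1(X_0,\Omega^1)\to H^2(X_0,\mathcal O)$ is nonzero;
- **(G3)** on $X_0$, the bundle $\Omega^1$ is slope stable with respect to $L$, and if $n\ge2$ then so is $\Omega^2/\mathcal O\omega$.

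Over $\mathbb C$, the pairing in (G2) is nonzero by the hard Lefschetz theorem. The bundles in (G3) come from irreducible representations of the holonomy group $Sp(n)$ of a Ricci-flat metric [Bea], so they are stable. Stability is an open condition [Mar]. Thus, if we spread out a family of complex projective hyperkähler varieties over a scheme of finite type over $\mathbb Z$, every $W$-point of a suitable dense open subscheme is good.

From now on $X$ is good. By (G1), Hodge cohomology commutes with reduction modulo $p$. Since $\wedge^bT\cong\Omega^b$, the modules $H^j(X,\wedge^bT)$ are free too. We also have $c_2(X_0)\cdot L^{2n-2}>0$, since this number can be computed in characteristic $0$.

**Definition 2.2.** Let $\Lambda$ be a complete noetherian local $W$-algebra with maximal ideal $\mathfrak m$ and residue field $k$. A **deformation** of $X_0$ over $\Lambda$ is an $\mathfrak m$-adically complete sheaf of associative $\Lambda$-algebras $\mathcal A$ on $X_0$, with each $\mathcal A/\mathfrak m^j$ flat over $\Lambda/\mathfrak m^j$, together with an isomorphism $\mathcal A/\mathfrak m\cong\mathcal O_{X_0}$.

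For $U$ affine, any lift of a $k$-basis of $\mathcal O(U)$ is a topological basis of $A=\mathcal A(U)$. That is, every element is uniquely a sum $\sum r_\lambda x_\lambda$ with $r_\lambda\to0$. For an ideal $I\subset\Lambda$, such a sum lies in $IA$ exactly when all $r_\lambda$ lie in $I$. In that case almost all of them lie in $\mathfrak mI$, by the Artin–Rees lemma.

### 2.2. The versal family

**Proposition 2.3.** *There is a deformation $\mathcal A$ over $R=W[[t_1,\dots,t_s,\hbar]]$ such that:*

1. *$\mathcal A/\hbar$ is commutative, and is the universal deformation of the scheme $X_0$;*
2. *the bracket $\{a,b\}=(ab-ba)/\hbar$ reduces modulo $\mathfrak m$ to the Poisson bracket of $\omega$;*
3. *every deformation of $X_0$ is a base change of $\mathcal A$.*

*Proof.* Choose a finite affine cover $\mathcal U$ of $X$, closed under intersections, whose members all meet $X_0$. Over an artinian base, deforming the structure sheaf is equivalent to deforming the diagram of algebras $(\mathcal O(U))_{U\in\mathcal U}$. Indeed, these deformations can be localized uniquely, by Ore localization.

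Deformations of the diagram are controlled by the truncated Gerstenhaber–Schack complex [GS, DLL]
$$C^{a,b}=\prod_{U_0\subset\dots\subset U_a}\operatorname{Hom}_W\big(\mathcal O(U_a)^{\otimes b},\mathcal O(U_0)\big),\qquad b\ge1.$$
Obstructions to lifting across a square-zero extension lie in $H^3$, and $H^2$ acts transitively on the lifts. Each $\mathcal O(U)$ is a projective $W$-module, being smooth with geometrically integral fibres [RG, 3.3.1]. Since $p>2n$, the Hochschild–Kostant–Rosenberg map gives
$$H^i(C)=\bigoplus_{b\ge1}H^{i-b}(X,\wedge^bT).$$
The same formula holds over $K$ and over $k$. In particular, $H^3(C)$ is torsion free.

We will use the following standard consequence of this obstruction theory. A family over a truncated power series ring whose Kodaira–Spencer map to $H^2$ is bijective induces every deformation up to that order. To see this, lift the classifying map across each small extension and correct it by the difference class in $H^2$.

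We first check that deformations of $X_K$ are unobstructed. By the Bogomolov–Tian–Todorov theorem, there is a commutative deformation $X_d$ over $K[t]/(t)^d$ with Kodaira–Spencer map bijective onto $H^1(T)$. By [Del, Theorem 5.5], its relative Hodge cohomology is free and its Hodge spectral sequence degenerates. So $\omega$ extends to a relative symplectic form, and $H^i_{dR}\to H^i(\mathcal O)$ is onto for $i=1,2$.

Bezrukavnikov and Kaledin prove that a smooth symplectic family with this surjectivity property, over a base of finite type in characteristic $0$, has a quantization [BK04, Theorem 1.8]. Quantizing $X_d$ gives a family over $K[t,\hbar]/(t,\hbar)^d$ whose Kodaira–Spencer map is bijective onto $H^1(T)\oplus H^0(\wedge^2T)$. As $d$ is arbitrary, deformations of $X_K$ are unobstructed.

Now work over $W[t,\hbar]/(t,\hbar)^d$. For $d=2$, let the $t_i$ correspond to a basis of $H^1(X,T)$, and let $\hbar$ correspond to the product $ab+\frac\hbar2\{a,b\}$. The obstruction to passing from $d$ to $d+1$ lies in a torsion-free module and vanishes after inverting $p$, so it is zero. For the same reason, the commutative deformation modulo $\hbar$ has a commutative extension. Changing our extension by a cocycle, we can arrange that it reduces to this commutative one.

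Completing gives $\mathcal A$, and (2) holds by construction. Its Kodaira–Spencer map over $k$ is bijective by (G1), which gives (3). It also gives (1), since $H^0(X_0,T)=0$ by (G3). ∎

Deducing unobstructedness in mixed characteristic from characteristic $0$ is familiar in the commutative setting; compare [Sr].

### 2.3. Frobenius-linear maps

In this subsection all sheaves live on $X_0$. An additive map $\psi$ is **$p^j$-linear** if $\psi(a\beta)=a^{p^j}\psi(\beta)$. This is the same as a linear map from the pullback by the $j$-th power of the absolute Frobenius $\mathrm{Fr}$.

**Lemma 2.4.** *For $j\ge1$, every $p^j$-linear map from $\Omega^1$ to $\Omega^1$, to $\mathcal O$ or to $\Omega^2$ is zero.*

*Proof.* If $\mu_{\max}(\Omega^1)\le0$, then Frobenius pullbacks of semistable bundles are semistable [MR, Theorem 2.1]. Thus $E=\mathrm{Fr}^{j*}\Omega^1$ is semistable of slope $0$ and rank $2n$.

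By stability, a nonzero map $E\to\Omega^1$ is generically onto. Both determinants are trivial, so it is an isomorphism. This is impossible, because $c_2(E)=p^{2j}c_2(\Omega^1)$ and $c_2\cdot L^{2n-2}\neq0$.

Let $\psi:\Omega^1\to\mathcal O$ be $p^j$-linear. Then $d\circ\psi$ is $p^j$-linear, hence zero. So $\psi$ is the $p$-th power of a $p^{j-1}$-linear map. Repeating this, we reach a global vector field, which must vanish.

For $n=1$ we have $\Omega^2\cong\mathcal O$. For $n\ge2$, the stable bundle $\Omega^2/\mathcal O\omega$ has slope $0$ and rank $n(2n-1)-1>2n$. It therefore receives no nonzero map from $E$. So any map $E\to\Omega^2$ lands in $\mathcal O\omega$, and is zero. ∎

Let $C$ be the Cartier operator. Put $B_0=0$ and $Z_0=\Omega^1$. Let $B_{j+1}$ and $Z_{j+1}$ be the sheaves of closed $1$-forms whose image under $C$ lies in $B_j$ and $Z_j$, respectively. We use the following standard facts [Ill, Chapter 0, §2.2].

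- $B_e$ is a coherent $\mathcal O^{p^e}$-module contained in every $Z_j$.
- $C^e$ identifies $Z_e/B_e$ with $\Omega^1$. Its inverse $\gamma_e$ is $p^e$-linear and sends $da$ to $a^{p^e-1}da$.
- The assignment $a^{p^j}\mapsto a^{p^j-1}da$ is a $k$-linear isomorphism $\mathcal O^{p^j}/\mathcal O^{p^{j+1}}\cong B_{j+1}/B_j$, also on sections over affine opens.

**Lemma 2.5.** *Every $p^e$-linear map $\psi:\Omega^1\to\Omega^1/B_e$ is a scalar multiple of $\gamma_e$.*

*Proof.* Suppose that $\psi$ lands in $Z_j/B_e$ with $j<e$. The map $d\circ C^j\circ\psi:\Omega^1\to\Omega^2$ is well defined and $p^{e-j}$-linear. It vanishes by Lemma 2.4, so $\psi$ lands in $Z_{j+1}/B_e$. By induction, $\psi$ lands in $Z_e/B_e$. Then $C^e\circ\psi$ is an endomorphism of the stable bundle $\Omega^1$, hence a scalar. ∎

## 3. Lifting $p^e$-th powers

### 3.1. Symbols and adapted bases

Let $U\subset X_0$ be a nonempty affine open, and put $A=\mathcal A(U)$ and $\bar A=A/\hbar A$. For $x\in A$, let $Dx=\{x,-\}$. This is an $R$-linear derivation of $A$. We identify vector fields with $1$-forms by the Poisson bracket, so that $\{a,-\}$ corresponds to $da$.

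For a derivation $\theta$ and an ideal $I\subset R$, write $\theta\equiv0\pmod I$ if $\theta(A)\subset IA$. In this case $\theta$ induces a derivation $\mathcal O(U)\to\mathcal O(U)\otimes_kI/\mathfrak mI$, and hence has a **symbol**
$$\sigma_I(\theta)\in\Omega^1(U)\otimes_kI/\mathfrak mI.$$
We write $\sigma$ for $\sigma_R$.

**Theorem 3.1.** *There are $f_e\in p+\hbar R$, for $e\geq 1$, such that the products $F_e=f_1\cdots f_e$ have the following property. For every affine $U$ and every $a\in\bar A$, there is $x\in A$ with*
$$x\equiv a^{p^e}\pmod\hbar,\qquad Dx\equiv0\pmod{F_e}.\tag{3.1}$$

We put $F_0=1$, so that (3.1) is trivial for $e=0$. Since $F_e\equiv p^e\pmod\hbar$ and $\bar A$ has no $p$-torsion, (3.1) implies that
$$Dx/F_e\ \text{ reduces modulo }\hbar\text{ to the form }\ a^{p^e-1}da.\tag{3.2}$$

We prove the theorem by induction on $e$. Suppose that $F_0,\dots,F_{e-1}$ have been found. Choose a $k$-basis of $\mathcal O(U)$ adapted to the filtration
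$$\mathcal O(U)\supset\mathcal O(U)^p\supset\dots\supset\mathcal O(U)^{p^e}.$$
The **depth** $j(\lambda)\le e$ of a basis element is the largest $j\le e$ for which it is a $p^j$-th power. Lift each basis element of depth $j<e$ to an element $x_\lambda$ satisfying (3.1) at stage $j$, and write
$$Dx_\lambda=F_{j(\lambda)}\theta_\lambda.$$
Together with any lifts of the elements of depth $e$, the $x_\lambda$ form a topological basis of $A$. We call it an **adapted basis**.

**Lemma 3.2.** *The forms $\sigma(\theta_\lambda)$ with $j(\lambda)<e$ are a basis of $B_e(U)$. Suppose that $r_\lambda\to0$ and that $\theta=\sum_{j(\lambda)<e}r_\lambda\theta_\lambda\equiv0\pmod I$. Then every $r_\lambda$ lies in $I$, and*
$$\sigma_I(\theta)=\sum\sigma(\theta_\lambda)\otimes r_\lambda\in B_e(U)\otimes I/\mathfrak mI.$$
*The same holds after any local base change with residue field $k$.*

*Proof.* The first statement follows from (3.2) and the description of $B_{j+1}/B_j$. Let $y_1,\dots,y_N\in A$ lift generators of the $k$-algebra $\mathcal O(U)$. The vectors $(\theta_\lambda(y_i))_i\in A^N$ are linearly independent modulo $\mathfrak m$. They are therefore part of a topological basis of $A^N$, and the rest follows by comparing coefficients. ∎

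### 3.2. The obstruction

Call an ideal $I\subset R$ **admissible** if, for every affine $U$ and every $a\in\mathcal O(U)$, the element $a^{p^e}$ has a lift $x\in A$ with $Dx\equiv0\pmod I$.

**Lemma 3.3.** *Let $I$ be admissible. There is a single element $g\in I/\mathfrak mI$ such that, for all such $U$, $a$ and $x$,*
$$\sigma_I(Dx)\equiv a^{p^e-1}da\otimes g\pmod{B_e(U)\otimes I/\mathfrak mI}.$$

*Proof.* Choose an adapted basis whose elements of depth $e$ satisfy $Dx_\lambda\equiv0\pmod I$. Two choices of $x$ differ by an element $z=\sum r_\lambda x_\lambda$ with $r_\lambda\in\mathfrak m$ and $Dz\equiv0\pmod I$. The terms of depth $e$ contribute a derivation that vanishes modulo $\mathfrak mI$. Lemma 3.2 applies to the other terms and gives $\sigma_I(Dz)\in B_e(U)\otimes I/\mathfrak mI$.

So the class $o(a)$ of $\sigma_I(Dx)$ modulo $B_e$ depends only on $a$. It is compatible with restriction to smaller affine opens. Taking sums and products of lifts shows that $o$ is additive, kills $k$, and satisfies
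$$o(ab)=a^{p^e}o(b)+b^{p^e}o(a).$$
Hence $o$ factors through a globally defined $p^e$-linear map $\Omega^1\to(\Omega^1/B_e)\otimes I/\mathfrak mI$. Now apply Lemma 2.5 to its components in a basis of $I/\mathfrak mI$. ∎

### 3.3. The elements $f_e$

*Proof of Theorem 3.1.* Put $F=F_{e-1}$. For $i\ge0$, we construct $f^{(i)}\in p+\hbar R$ with the following property. Setting
$$I_i=F\cdot\big((f^{(i)})+\hbar\mathfrak m^i\big),$$
every $a\in\bar A$ admits an $x\equiv a^{p^e}\pmod\hbar$ with $Dx\equiv0\pmod{I_i}$.

For $i=0$, take $f^{(0)}=p$ and apply (3.1) at stage $e-1$ to $a^p$. By (3.2), $Dx/F$ reduces modulo $\hbar$ to a multiple of $d(a^p)$. It therefore vanishes modulo $(p,\hbar)$, as required.

Suppose that $f=f^{(i)}$ has been found, and put $I=I_i$. This ideal is admissible. Reduction modulo $\hbar$ maps $I$ onto $p^eW[[t]]$, and so defines a linear form $\rho:I/\mathfrak mI\to k$ with $\rho(Ff)=1$. The kernel $N$ of $\rho$ is the image of $F\hbar\mathfrak m^i$.

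Let $a_0\in\mathcal O(U)$ be the reduction of $a$. Since $x\equiv a^{p^e}\pmod\hbar$, we have the exact equality
$$(1\otimes\rho)\,\sigma_I(Dx)=a_0^{p^e-1}da_0.\tag{3.3}$$
Choosing $a$ with $da_0\neq0$, we see that the element $g$ of Lemma 3.3 has $\rho(g)=1$. So $g$ is the class of $Ff'$ for some $f'\in f+\hbar\mathfrak m^i$. This $f'$ does not depend on $U$ or $a$.

By Lemma 3.3 and (3.3), the difference $\sigma_I(Dx)-a_0^{p^e-1}da_0\otimes Ff'$ lies in $B_e(U)\otimes N$. Write it as a finite sum $\sum\sigma(\theta_\lambda)\otimes Fc_\lambda$ with $c_\lambda\in\hbar\mathfrak m^i$, and put
$$x'=x-\sum\frac{F}{F_{j(\lambda)}}\,c_\lambda x_\lambda.$$
Then $\sigma_I(Dx')=a_0^{p^e-1}da_0\otimes Ff'$. Hence $Dx'$ vanishes modulo
$$(Ff')+\mathfrak mI\subset F\cdot\big((f')+\hbar\mathfrak m^{i+1}\big).$$
We may therefore take $f^{(i+1)}=f'$.

At step $i$, both $f$ and $x$ change by multiples of $\hbar\mathfrak m^i$, so both sequences converge. Let $f_e$ be the limit of the $f^{(i)}$. Ideals of $R$ are closed, so the limit of the elements $x$ satisfies (3.1). ∎

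From now on, we choose the elements of depth $e$ in an adapted basis to satisfy (3.1) as well. The next lemma shows that $(F_e)$ is the smallest admissible ideal. In particular, the divisors $\{f_e=0\}$ are canonical.

**Lemma 3.4.** *Let $a\in\mathcal O(U)$ with $da\ne0$. If $a^{p^e}$ has a lift $x$ with $Dx\equiv0\pmod I$, then $F_e\in I$.*

*Proof.* Let $y$ be a lift of $a^{p^e}$ satisfying (3.1). Expanding $x-y\in\mathfrak mA$ in an adapted basis gives
$$Dx=F_e\theta+\sum_{j(\lambda)<e}r_\lambda F_{j(\lambda)}\theta_\lambda,\qquad \sigma(\theta)=a^{p^e-1}da\notin B_e(U).$$
So $\theta$ and the $\theta_\lambda$ are linearly independent modulo $\mathfrak m$. As in Lemma 3.2, the coefficient $F_e$ lies in $I$. ∎

## 4. Reduction modulo $p$

### 4.1. The Hasse invariant

Let $\mathfrak X$ be the smooth formal scheme over $k[[t]]$ with structure sheaf $\mathcal A/(p,\hbar)$. The bracket is inverse to a relative symplectic form, which we again call $\omega$. We normalize its sign so that $\xi\mapsto\xi^\flat=\iota_\xi\omega$ sends $\{a,-\}$ to $da$.

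In this section, $C$ is the relative Cartier operator, which is $k[[t]]$-linear. A prime denotes base change to the relative Frobenius twist $\mathfrak X'$. The global $2$-forms on $\mathfrak X'$ are the multiples of $\omega'$, so we can define the **Hasse invariant** $H\in k[[t]]$ by
$$C\omega=H\omega'.$$
The following argument is adapted from Ogus [Ogu].

**Lemma 4.1.** *We have $H\neq0$.*

*Proof.* Suppose that $H=0$. Then $\omega$ is exact on every affine open. The Gauss–Manin connection commutes with restriction to opens. So the classes $[\omega]$, $\nabla_i[\omega]$ and $\nabla_j\nabla_i[\omega]$ vanish on every affine open, and so do their specializations to $H^2_{dR}(X_0)$.

By (G1) and semicontinuity, $\dim H^2_{dR}(X_0)=\sum_{i+j=2}h^j(\Omega^i)$. Thus the graded pieces of the Hodge filtration are the full Hodge groups. The Kodaira–Spencer classes $\tau_i$ form a basis of $H^1(X_0,T)$. By Griffiths transversality, our classes have leading terms
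$$\omega,\qquad \pm\tau_i\lrcorner\,\omega,\qquad \pm\tau_j\lrcorner\,\tau_i\lrcorner\,\omega.$$
By (G2), these span the three graded pieces. Hence every class in $H^2_{dR}(X_0)$ is locally exact.

On the other hand, the Cartier isomorphism and the same dimension count show that the conjugate spectral sequence degenerates in total degree $2$. So $H^2_{dR}(X_0)$ surjects onto $H^0(\mathcal H^2)\cong H^0(\Omega^2)\neq0$. This is a contradiction. ∎

We also need a formula used in [BK08, §2]. We include its proof.

**Lemma 4.2.** *Let $\xi$ be a local vector field on $\mathfrak X$ with $\xi^\flat$ closed. Then $(\xi^p)^\flat$ is closed, and $C\big((\xi^p)^\flat\big)=H\cdot(\xi^\flat)'$.*

*Proof.* Put $P=\iota_{\xi^p}-\mathcal L_\xi^{p-1}\iota_\xi$. Since $\mathcal L_\xi\omega=0$, we have $P\omega=(\xi^p)^\flat$. It suffices to show that $P\eta$ is closed, with $C(P\eta)=\iota_{\xi'}C\eta$, for every closed $2$-form $\eta$.

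The identity $\mathcal L_{\xi^p}=\mathcal L_\xi^p$ shows that $P$ sends exact forms to exact forms. By the Cartier isomorphism, we may therefore assume that $\eta=\alpha\wedge\beta$ with $\alpha$ and $\beta$ closed. Put $u=\alpha(\xi)$ and $v=\beta(\xi)$, so that $\mathcal L_\xi\alpha=du$ and $\mathcal L_\xi\beta=dv$. As $p$ is odd, the Leibniz rule gives
$$\mathcal L_\xi^{p-1}(u\beta-v\alpha)=\xi^{p-1}(u)\beta-\xi^{p-1}(v)\alpha+d\sum_{i=0}^{p-2}(-1)^i\xi^i(u)\,\xi^{p-2-i}(v).$$
So, modulo exact forms,
$$P\eta\equiv\big(\alpha(\xi^p)-\xi^{p-1}u\big)\beta-\big(\beta(\xi^p)-\xi^{p-1}v\big)\alpha.$$
By Cartier's formula, the two coefficients are the pullbacks of $(C\alpha)(\xi')$ and $(C\beta)(\xi')$ under the relative Frobenius. Applying $C$ gives $\iota_{\xi'}(C\alpha\wedge C\beta)$. ∎

### 4.2. The congruence

**Proposition 4.3.** *For $e\ge1$, there is $H_e\in k[[t,\hbar]]$ with $H_e\equiv H\pmod\hbar$ and*
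$$F_e\equiv\hbar^{p-1}F_{e-1}^p\,H_e\pmod p.$$

*Proof.* Put $G=\hbar^{p-1}F_{e-1}^p$. By induction and Lemma 4.1, $G$ is nonzero modulo $p$.

Choose $a\in\bar A$ with $da\ne0$ modulo $\mathfrak m$. Let $x$ satisfy (3.1) for $a$ at stage $e-1$, and write $Dx=F_{e-1}\theta$. Modulo $p$ we have $\operatorname{ad}(x^p)=\operatorname{ad}(x)^p$. Dividing by $\hbar$ gives
$$D(x^p)\equiv G\theta^p\pmod p.$$
Lemma 3.4, applied to the ideal $(p,G)$, shows that $F_e\equiv GH_e\pmod p$ for some $H_e$.

Now let $y$ satisfy (3.1) for $a$ at stage $e$, and write $Dy=F_e\theta_y$. Since $x^p-y\in\hbar A$, its coefficients $r_\lambda$ in an adapted basis are divisible by $\hbar$. So, for some derivation $\theta_1$,
$$G\theta^p\equiv GH_e(\theta_y+\hbar\theta_1)+\sum_{j(\lambda)<e}r_\lambda F_{j(\lambda)}\theta_\lambda\pmod p.$$
By Lemma 3.2, each coefficient in the last sum is divisible by $G$ modulo $p$. Dividing by $G$ and reducing modulo $\hbar$, we obtain an equality of forms on $\mathfrak X$:
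$$(\theta^p)^\flat=H_e|_{\hbar=0}\cdot a^{p^e-1}da+\sum_{j(\lambda)<e}u_\lambda\theta_\lambda^\flat,\qquad u_\lambda\in k[[t]].$$

Apply the Cartier operator $e$ times. By (3.2), each $\theta_\lambda^\flat$ has the form $b^{p^j-1}db$ with $j<e$, and so is killed. The form $a^{p^e-1}da$ becomes the $e$-fold twist of $da$. Since $\theta^\flat=a^{p^{e-1}-1}da$, Lemma 4.2 shows that the left side becomes $H$ times that twist. Hence $H_e|_{\hbar=0}=H$. ∎

*Proof of Theorem B.* By Proposition 4.3 and induction, the lowest term in $\hbar$ of $F_e$ modulo $p$ is
$$\hbar^{p^e-1}H^{1+p+\dots+p^{e-1}}.$$
Dividing by the corresponding term of $F_{e-1}$ gives the stated congruence.

Since $f_e\in p+\hbar R$, it does not lie in $\mathfrak m^2$. So $R/(f_e)$ is regular and $f_e$ is prime. The congruence shows that $p,f_1,f_2,\dots$ generate distinct prime ideals, and none of them contains $\hbar$. In particular, $R/(f_e)$ is flat over $W$, and $p\hbar F_{e-1}$ is nonzero in it.

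For any nonzero $u\in R/(f_e)$, choose a prime of dimension one not containing $up\hbar F_{e-1}$, and normalize the quotient. This gives a point of level $e$ in characteristic $0$ at which $u\neq 0$. Such points are therefore dense in $\{f_e=0\}$. No nonzero element of $R$ is divisible by every $f_e$, so their union is dense in $\operatorname{Spec}R$. The corresponding deformations are finite over their centres by Theorem A, proved below. ∎

## 5. Centres

### 5.1. Finite and infinite level

**Proposition 5.1.** *Let $R\to\Lambda$ be a local homomorphism to a complete noetherian local domain with residue field $k$. Suppose that $\hbar F_{e-1}\neq0$ and $F_e=0$ in $\Lambda$. Then the centre of $\mathcal A_\Lambda(U)$ is the closed span of the elements of depth $e$ in an adapted basis. These centres form a flat commutative deformation $\mathcal Z$ of $X_0^{(e)}$, and $\mathcal A_\Lambda$ is a locally free $\mathcal Z$-module of rank $p^{2ne}$.*

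*Proof.* Since $\operatorname{ad}(x)=\hbar Dx$ and $\hbar\ne0$, the centre is the kernel of $D$. For $x=\sum r_\lambda x_\lambda$, we have
$$Dx=\sum_{j(\lambda)<e}r_\lambda F_{j(\lambda)}\theta_\lambda.$$
By Lemma 3.2, this vanishes exactly when $r_\lambda=0$ for all $\lambda$ of depth less than $e$. So the centre is topologically free, with reduction $\mathcal O(U)^{p^e}$.

Let $U'\subset U$ be affine. A derivation of $\mathcal A_\Lambda(U')$ that kills the image of $\mathcal A_\Lambda(U)$ is zero. Indeed, its successive symbols for the powers of the maximal ideal vanish, because $U'\to U$ is étale. Thus restriction preserves centres, and they form a sheaf.

Locally, $\mathcal O$ is free of rank $p^{2ne}$ over $\mathcal O^{p^e}$. By flatness and completeness, any lift of a basis is a basis of $\mathcal A_\Lambda$ over $\mathcal Z$. ∎

*Proof of Theorem A.* Put $A_V=\mathcal A_V(U)$. This ring is a domain, since it is $\pi$-adically separated and torsion free, and its reduction is a domain.

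(1) Let $x=\sum r_\lambda x_\lambda$ be central, written in an adapted basis at stage $e$. The terms of depth $e$ contribute a multiple of $F_e$ to $Dx=0$. By Lemma 3.2, $r_\lambda F_{j(\lambda)}\in F_eV$ whenever $j(\lambda)<e$. Since $F_{j(\lambda)}\ne0$, these $r_\lambda$ are divisible by $\pi$. So the reduction of $x$ is a $p^e$-th power.

This holds for every $e$, so the reduction of $x$ is constant. Subtracting a scalar, dividing by $\pi$ and repeating shows that $x\in V$.

If $A_V$ satisfied a polynomial identity, Posner's theorem [Row] would make $A_V[1/\pi]$ finite dimensional over $V[1/\pi]$. But $A_V$ has infinite rank over $V$.

(2) By Proposition 5.1, only the Azumaya property remains. Put $r=p^{2ne}$, and consider
$$\mu:\mathcal A_V\otimes_{\mathcal Z}\mathcal A_V^{\mathrm{op}}\longrightarrow\mathcal End_{\mathcal Z}(\mathcal A_V).$$
Over the fraction field of $\mathcal Z(U)$, the domain $A_V$ becomes a central division algebra. Hence $\det\mu$ is a nonzero section of $(\det\mathcal A_V)^{-2r}$.

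The reduction of $\mathcal A_V$ is the Frobenius pushforward of $\mathcal O_{X_0}$. It is self-dual, by duality for finite morphisms and the triviality of the canonical bundle. So $(\det\mathcal A_V)^{-2r}$ has trivial reduction.

Write $\det\mu=\pi^N\delta$ with $N$ maximal. The reduction of $\delta$ is a nonzero section of a trivial line bundle on an integral projective variety, so it vanishes nowhere. Thus $\delta$ is a generator, and $\mu$ becomes an isomorphism after inverting $\pi$. ∎

### 5.2. The ordinary case

*Proof of Theorem C.* Since $H$ is a unit, Theorem B and the congruence $f_j\equiv p\pmod\hbar$ give
$$f_j=u_j\,p+w_j\,\hbar^{\varphi(p^j)},\qquad u_j,w_j\in R^\times.\tag{5.1}$$

(1) If $f_e=0$ in $V$, then $p$ is a unit times $\hbar^{\varphi(p^e)}$. Since $\hbar\neq 0$, this proves the claim. It also shows that $f_j\neq0$ in $V$ for $j<e$, because the two terms of (5.1) then have different valuations.

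(2) Apply Proposition 5.1 to $R_e=R/(f_e)$. The centre is a deformation of $X_0^{(e)}$, so it is classified by a homomorphism $S=W[[t'_1,\dots,t'_s]]\to R_e$. Here we take the universal family over $S$ to be the twist of $\mathcal A/\hbar$ by the $e$-th power of the Frobenius of $W$.

We have $R_e/\hbar=k[[t]]$. By (3.1), $\mathcal Z/\hbar$ is the closed $k[[t]]$-span of the $p^e$-th powers on $\mathfrak X$. This is the structure sheaf of the $e$-th relative Frobenius twist of $\mathfrak X$. Therefore $t_i'\mapsto t_i^{p^e}$ modulo $\hbar$.

By (5.1), the ring $R_e/(p,t')$ is the quotient of $k[[t,\hbar]]$ by $\hbar^{\varphi(p^e)}$ and by $s$ elements congruent to the $t_i^{p^e}$ modulo $\hbar$. These form a regular sequence, and the quotient has length $\varphi(p^e)p^{es}$. So $R_e$ is finite over $S$. Both rings are regular of dimension $s+1$, so $R_e$ is flat over $S$, of the stated degree.

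(3) The lift $Y$ is classified by a map $S\to V_0$, where $V_0$ is its ring of definition. By (2), after a finite extension $V$ of $V_0$, this map extends to $R_e\to V$. Since $p\neq0$ in $V$, equation (5.1) shows that $\hbar\ne0$ and that the point has level exactly $e$.

Thus $\mathcal A_V$ is a locally free algebra on the formal completion of $Y_V$. It algebraizes by Grothendieck's existence theorem. The determinant computed in the proof of Theorem A shows that it is Azumaya on the generic fibre, of degree $p^{ne}$.

Its stalk at the generic point of the special fibre is finite and free over a discrete valuation ring. The reduction of this stalk is the field $k(X_0)$, so the stalk is a domain. Hence the algebra is a division algebra over the function field, and its index equals its degree. ∎

**Remark 5.2.** The last argument is unaffected by finite extensions of $V$. So the index in Theorem C(3) is still $p^{ne}$ over an algebraic closure of $K$.

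For an ordinary K3 surface, the formal Brauer group of Artin and Mazur [AM] is a form of $\widehat{\mathbb G}_m$. The degrees in (5.1) are the numbers of its points of exact order $p^j$. Together with Section 1.1, this suggests the following refinement, which we have not proved or used.

**Conjecture 5.3.** *If $X_0$ is ordinary, there is $q\in1+\hbar R^\times$ such that $(f_e)=(\Phi_{p^e}(q))$ for all $e\geq 1$.*
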